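# The minimal penalty for counting change-points, and the likelihood ratio test without trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penalized least squares estimates the number of changes in a mean by charging $\beta$ per change. Since Yao (1988), the smallest value known to be consistent has been Schwarz's $\beta=2\log n$. We find the true threshold. To first order it is $\max\{\log n,\,2\log W\}$, where $W$ is essentially the sum of the inverse squared jumps. For a fixed number of changes we give a necessary and sufficient condition for consistency. We also derive, for every $m\ge2$, the null limit law of the likelihood ratio test of no change against $m$ changes with no minimal segment length.

## 1. Introduction

We observe $Y_i=\theta_i+\varepsilon_i$ for $1\le i\le n$. Unless stated otherwise, the $\varepsilon_i$ are independent $N(0,1)$. The mean has change-points $0=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=n$ and equals $\mu_k$ on $(\tau_k,\tau_{k+1}]$. It may depend on $n$. Put
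$$\ell=\log n,\qquad d_k=\tau_{k+1}-\tau_k,\qquad \Delta_k=\mu_k-\mu_{k-1},\qquad W=1+\sum_{k=1}^K\max(1,\Delta_k^{-2}).$$

Let $\hat f$ minimize
$$\|Y-f\|^2+\beta\cdot\#\{\text{breaks of }f\}$$
over all $f\in\mathbb R^n$, and let $\hat K$ be its number of breaks. This is the estimator computed by optimal partitioning and PELT [9]. Let $\mathrm{RSS}_m$ be the least residual sum of squares with $m$ breaks. The likelihood ratio statistic for no change against $m$ changes is $\mathrm{LR}_m=\mathrm{RSS}_0-\mathrm{RSS}_m$.

### Previous results

**The penalty.**

- Yao [15] proved consistency of Schwarz's criterion, which corresponds to $\beta=2\ell$, for a fixed signal and a bounded number of fitted breaks.
- Boysen et al. [4] removed that bound when $\beta/\ell\to\infty$.
- Wang, Yu and Rinaldo [14] allowed general signals with $\beta=C\ell$ for a large constant $C$.
- Zheng, Eckley and Fearnhead [17] obtained $\beta=(2+\epsilon)\ell$ for $K=o(\ell)$ and $\Delta_k^2\gtrsim \ell\, n^{-1/(4K+3)}$. They note that empirical results suggest this penalty is tight.

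I have found no matching lower bound in the literature. Penalties that depend on segment lengths [13] define a different estimator. The minimal penalties of Birgé and Massart [3] concern risk rather than recovery of $K$.

**The test.** For $m=1$, $\mathrm{LR}_m$ has a Darling–Erdős limit [16]. For general $m$ the limit is known under *trimming*, which forces each segment to contain a fixed fraction of the sample [2]. Without trimming, there are results for the scan over one interval [8, 12] and tail approximations for local contrasts [7]. I have found no limit law for $\mathrm{LR}_m$ with $m\ge2$.

### New results

**Theorem 1 (any number of changes).** There is an absolute constant $C_0$ with the following property. Suppose that $0<\beta\le3\ell$, that $\mathcal E\ge C_0\ell$, and that $\Delta_k^2\min(d_{k-1},d_k)\ge\mathcal E$ for $1\le k\le K$. Put
$$L=\max\{\ell,\ 2\log W\},\qquad e_n=C_0\big(\log\ell+\ell^{3/2}\mathcal E^{-1/2}\big).$$

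(a) If $\beta\ge L+e_n$, then with probability at least $1-C_0/\ell$ we have $\hat K=K$ and $|\hat\tau_k-\tau_k|\le112\,\ell/\Delta_k^2$ for all $k$. This part needs only independent noise with $\mathbb Ee^{u\varepsilon_i}\le e^{u^2/2}$ for all $u$.

(b) If $\beta\le L-e_n$ and all $d_k\ge\mathcal E$, then $\hat K>K$ with probability at least $1-C_0/\ell$.

So the threshold is $(1+o(1))L$ whenever $\mathcal E/\ell\to\infty$. For a fixed signal it is **half** of Schwarz's penalty. For one central jump of size $n^{-\gamma}$ with $0\le\gamma<1/2$, it is $\max(1,4\gamma)\log n$.

**Theorem 2 (exact threshold).** Let $K\ge0$ and $c_0>0$ be fixed. Suppose that all $d_k\ge c_0n$, all $n\Delta_k^2\ge\ell^3$, and $0<\beta\le3\ell$. Put
$$\beta^*=\max\big\{\log n+\tfrac12\log\log n,\ \ 2\log W+\log\log n\big\}.$$
Then $\mathbb P(\hat K=K)\to1$ **if and only if** $\beta-\beta^*\to+\infty$. If $\beta-\beta^*\to-\infty$, then $\mathbb P(\hat K>K)\to1$.

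For the test, let $H=\int_0^\infty x\nu(x)^2dx$, where $\nu(x)=2x^{-2}\exp\{-2\sum_{j\ge1}j^{-1}\Phi(-x\sqrt j/2)\}$. Put
$$a_n=2\ell+\log\ell+\log(H^2/\pi),\qquad b_n=2\ell+6\log\ell+2\log(H/8).$$
Let $\Pi,\Pi'$ be Poisson processes on $[0,1]\times\mathbb R$ with intensity $\frac12e^{-x/2}\,dt\,dx$. Let $B$ be a Brownian motion, with all three independent. Define
$$\chi(t_1,\dots,t_k)=\sum_{(s,t]}\frac{(B(t)-B(s))^2}{t-s}-B(1)^2,$$
where the sum runs over the $k+1$ intervals into which the $t_i$ cut $(0,1]$.

**Theorem 3 (untrimmed test).** Let $K=0$ and fix $k\ge1$. Each of
$$\mathrm{LR}_{2k}-ka_n\qquad\text{and}\qquad \mathrm{LR}_{2k+1}-(k-1)a_n-b_n$$
converges in law to an almost surely finite variable
$$\Lambda=\sup\{x_1+\dots+x_k+\chi(t_1,\dots,t_k)\}.$$
For $m=2k$, the supremum is over $k$ distinct points $(t_i,x_i)$ of $\Pi$. For $m=2k+1$, it is over $k-1$ distinct points of $\Pi$ and one point of $\Pi'$. In particular, for $m=2$ and $m=3$,
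$$\mathbb P(\Lambda\le x)=\mathbb E\exp\Big\{-e^{-x/2}\int_0^1\exp\Big(\frac{(B(t)-tB(1))^2}{2t(1-t)}\Big)dt\Big\}.$$

So each even-numbered break gains about $2\log n$, while each odd-numbered break after the first gains about $5\log\log n$.

### Method

The starting point is Oka and Perron's test for common breaks [10], which builds on [1]. They handle break dates that need not be separated by bounding the likelihood on the common refinement of the true and fitted partitions. They then localize to neighbourhoods of width about $\Delta^{-2}$ around the true breaks. Their unseparated breaks belong to different parameters, and they keep trimming within each parameter.

We apply their device to unseparated breaks of the same parameter. Bounding the pieces of the refinement one at a time would cost $2\log n$ per piece. The additional observation is that two adjacent pieces together still cost only $2\log n$.

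The two terms of $L$ come from two ways of overfitting. A short burst of noise can be isolated anywhere with two extra breaks, or near a true change with one.

## 2. A counting bound

Throughout, $n$ is large and $C$ denotes a constant that may change from line to line. The interval $(s,t]=\{s+1,\dots,t\}$ has *endpoints* $s$ and $t$. Write
$$S(I)=\sum_{i\in I}\varepsilon_i,\qquad Q(I)=S(I)^2/|I|.$$
The *total* of a collection of intervals is the sum of their $Q$-values. This section uses only the sub-Gaussian assumption.

The event $\Omega_0=\{Q(I)\le10\ell\text{ for all }I\}$ has probability at least $1-2n^{-3}$. On $\Omega_0$,
$$|Q(I)-Q(I')|\le C\ell\sqrt\eta\qquad\text{if }|I\triangle I'|\le\eta|I|,\ \ \eta\le\tfrac12. \tag{1}$$
Indeed, $I\triangle I'$ consists of at most two intervals, so $|S(I)-S(I')|\le2\sqrt{10\ell\eta|I|}$.

We use a dyadic discretization of the kind standard in multiscale testing [5, 6]. The *type* of $(s,t]$ is $(h,\lfloor s/2^h\rfloor)$, where $2^h\le t-s<2^{h+1}$. The type of $I$ confines both its endpoints to a range of length at most $3|I|$. Considering each $h$ separately gives the following rule.

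**Counting rule.** Fix a range of length $s$ and $D\ge1$. The intervals of length at least $s/D$ with an endpoint in that range have at most $CD\ell$ types.

**Lemma 1.** Consider a deterministic family of tuples, each consisting of at most $r$ disjoint intervals. Suppose it has at most $\mathcal N$ distinct tuples of types. On $\Omega_0$, outside an event of probability $\ell^{-3}$, all its totals are at most $2\log\mathcal N+C_r\log\ell$.

*Proof.* We may assume $\mathcal N\le n^{3r}$. Shrink each interval of scale $h$ until its endpoints are multiples of $\lceil2^h/\ell^2\rceil$. By (1), its $Q$-value changes by $O(1)$. At most $\mathcal N(C\ell^4)^r$ tuples result, and their members are still disjoint.

For $0<u<1$ we have $\mathbb Ee^{uQ(I)/2}\le(1-u)^{-1/2}$. Take $u=1-1/\ell$. By independence, a given total exceeds $y$ with probability at most $\ell^{r/2}e^{-y/2+y/(2\ell)}$. A union bound finishes the proof. ∎

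A *valley* is a run of at most four consecutive intervals whose lengths are first nonincreasing and then nondecreasing. Every run of one or two intervals is a valley. So is every run of three whose middle member is not strictly the longest.

**Lemma 2.** Let $\mathcal Z$ be a deterministic union of $K+2$ ranges of integers. With probability $1-O(1/\ell)$, every valley with shortest length $s$ satisfies
$$\text{total}\le2\log(n/s)+C\log\ell. \tag{2}$$
If a shortest member has an endpoint in $\mathcal Z$, then also
$$\text{total}\le2\log(|\mathcal Z|/s+K+2)+C\log\ell. \tag{3}$$

*Proof.* Fix the dyadic scale of $s$. The shortest member has at most $Cn/s$ types, or $C(|\mathcal Z|/s+K+2)$ types in the second case. Moving outwards, each member shares an endpoint with the previous one and is at least as long. By the counting rule it contributes a factor $C\ell$. Apply Lemma 1 at each of the $O(\ell)$ scales. ∎

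## 3. Proof of Theorem 1

### 3.1 Localization and refinement

Work on $\Omega_0$. Suppose $s<\tau_k<t$ for a fitted segment $(s,t]$, and let $h=\min(\tau_k-s,\,t-\tau_k,\,d_{k-1},\,d_k)$.

Adding breaks at $\tau_k$ and $\tau_k\pm h$ reduces the residual sum of squares by at least $(|\Delta_k|\sqrt{h/2}-\sqrt{20\ell})_+^2$. By optimality this is at most $3\beta\le9\ell$. Hence $\Delta_k^2h\le112\ell<\mathcal E$, and
$$\text{some fitted break lies within }112\ell/\Delta_k^2\text{ of }\tau_k. \tag{4}$$

Put $R=\min(\mathcal E/4,\ell^3)$ and $w_k=R/\Delta_k^2$. The *zone* of $\tau_k$ is $[\tau_k-w_k,\tau_k+w_k]$. The zones are disjoint and each contains a fitted break, so $\hat K\ge K$. Let $\mathcal Z$ consist of $0$, $n$ and the integers in the zones. Then $|\mathcal Z|\le3\ell^3W$.

Call $k$ *split* if $\tau_k$ lies strictly between the endpoints of a fitted segment and both endpoints are in its zone. Denote them by $t_k^-<t_k^+$.

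Otherwise call $k$ *clean*, and let $t_k^-=t_k^+=t_k$ be the fitted break nearest to $\tau_k$. The indices $0$ and $K+1$ count as clean, with $t_0=0$ and $t_{K+1}=n$.

The $k$th *stretch* is $(t_k^+,t_{k+1}^-]$. Let $j_k$ be the number of fitted breaks in its interior. Then
$$\hat K-K=\#\{\text{split indices}\}+\sum_kj_k. \tag{5}$$

The *pieces* are the fitted segments inside the stretches, together with the two halves $(t_k^-,\tau_k]$ and $(\tau_k,t_k^+]$ for each split $k$. Let $g$ be the step function with levels $\mu_0,\dots,\mu_K$ that jumps at $t_k$ for clean $k$ and at $\tau_k$ for split $k$.

Both $g$ and $\hat f$ are constant on each piece $P$, so
$$\sum_{P}(Y_i-g_i)^2-\sum_P(Y_i-\hat f_i)^2\le\frac1{|P|}\Big(\sum_P(Y_i-g_i)\Big)^2.$$
We have $Y-g=\varepsilon$ except between $t_k$ and $\tau_k$ for clean $k$. That set, if nonempty, lies in one piece $P$ with $|P|>w_k$. By (4), it shifts $|P|^{-1/2}\sum_P(Y_i-g_i)$ by at most $112\ell/\sqrt R$.

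Consequently, for any union $A$ of pieces lying between two successive clean breaks,
$$\sum_A(Y_i-g_i)^2-\sum_A(Y_i-\hat f_i)^2\le\sum_{P\subset A}Q(P)+C\ell^{3/2}R^{-1/2}. \tag{6}$$

### 3.2 Part (a)

Suppose $\hat K>K$. By (5), some interval $A$ between successive clean breaks has excess $j\ge1$, where $j$ is the number of its split indices plus the sum of its $j_k$. Replacing $\hat f$ by $g$ on $A$ saves $j$ breaks. Optimality and (6) give
$$j\beta\le\sum_{P\subset A}Q(P)+C\ell^{3/2}R^{-1/2}. \tag{7}$$
We bound the sum by grouping the pieces.

*Stretches with $j_k\ge1$.* Set aside a longest segment. Pair off the other $j_k$ segments, working outwards from it on both sides. An unpaired segment lies at an end of the stretch, so it has an endpoint in $\mathcal Z$. Attach the longest segment to an adjacent group.

Every group is now a valley. A group formed from a pair has total at most $2\ell+C\log\ell$, by (2). A group formed from an unpaired segment has total at most $2\log W+C\log\ell$, by (3). The stretch therefore contributes at most $j_k(L+C\log\ell)$.

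*Split indices.* Since $j\ge1$, each stretch in $A$ with $j_k=0$ adjoins a split index. Attach it to one. The group of a split index $k$ then consists of its two halves and at most two whole stretches.

The halves have endpoint $\tau_k$. Each attached stretch has an endpoint in the zone and length at least $2w_k$. By the counting rule, such groups have at most $K(C\ell)^4$ tuples of types. By Lemma 1, each total is at most $L+C\log\ell$.

Altogether $\sum_{P\subset A}Q(P)\le j(L+C\log\ell)$, which contradicts (7) if $C_0$ is large. Hence $\hat K=K$, and (4) gives the locations. ∎

### 3.3 Part (b)

Suppose that $\Omega_0$ holds and $\hat K=K$. By (4), the fitted levels satisfy
$$|\hat\mu_k-\mu_k|\le C\sqrt{\ell/d_k}+\frac{C\ell}{d_k}\big(|\Delta_k|^{-1}+|\Delta_{k+1}|^{-1}\big)\le C\sqrt{\ell/d_k}, \tag{8}$$
where undefined jumps are omitted. This is at most $\eta\min(1,|\Delta_k|,|\Delta_{k+1}|)$ with $\eta=C\sqrt{\ell/\mathcal E}\le1/4$.

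Call a sequence $\xi$ *$c$-tame at $\tau_k$* if
$$\Big|\sum_{i\in I}\xi_i\Big|\le\frac c{|\Delta_k|}+\frac{|\Delta_k||I|}4\qquad\text{for every interval }I\text{ with endpoint }\tau_k.$$
By the exponential maximal inequality, $\varepsilon$ fails to be $c$-tame with probability at most $4e^{-c/2}$. The same holds after setting any deterministic set of its coordinates to zero.

**Moving a break.** Take data $\theta+\xi$ with $\xi$ $c$-tame at $\tau_k$, and keep the levels $\hat\mu$ fixed. We claim that moving $\hat\tau_k$ to any $t$ with $\Delta_k^2|t-\tau_k|\le1$ increases the residual sum of squares by at most
$$6c+3. \tag{9}$$

Assume $\Delta_k>0$. Moving the break from $\tau_k$ to $t>\tau_k$ changes the residual sum of squares by
$$2(\hat\mu_k-\hat\mu_{k-1})\sum_{\tau_k<i\le t}\Big(\mu_k-\frac{\hat\mu_k+\hat\mu_{k-1}}2+\xi_i\Big).$$
Here $\hat\mu_k-\hat\mu_{k-1}\in[\Delta_k/2,3\Delta_k/2]$, and the constant inside the sum lies in $[\Delta_k/4,3\Delta_k/4]$. So the change lies between $-3c$ and $3c+3\Delta_k^2|t-\tau_k|$. The case $t<\tau_k$ is symmetric, and (9) follows.

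*Case $L=\ell$.* The middle thirds of the true segments contain at least $n/4$ sites. With probability $1-O(1/\ell)$, one of them has $\varepsilon_i^2\ge2\ell-2\log\ell$. Isolating it costs two breaks and gains at least $2\ell-2\log\ell-C\eta\sqrt\ell>2\beta$. This contradicts optimality.

*Case $L=2\log W>\ell$.* Put $u=(2\log W-2\log\ell)^{1/2}$ and $c=4\log\ell$. Consider the pairs $(k,i)$ with $\tau_k<i\le\tau_k+\max(1,\Delta_k^{-2})$. Their number is of order $W$.

The events $\{\operatorname{sgn}(\Delta_k)\varepsilon_i\ge u\}$ are independent, and their probabilities sum to order $\sqrt\ell$. So one of them occurs with probability $1-O(1/\ell)$.

Let $\xi^{(i)}$ be $\varepsilon$ with its $i$th coordinate set to zero. It is independent of $\varepsilon_i$. Hence the probability that some such event occurs while $\xi^{(i)}$ is not $c$-tame at $\tau_k$ is $O(\sqrt\ell\,e^{-c/2})=O(1/\ell)$.

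Take a pair $(k,i)$ for which the event occurs and $\xi^{(i)}$ is tame, say with $\Delta_k>0$. Move $\hat\tau_k$ to $i-1$, add a break at $i$, and fit $Y_i$ exactly. Apply (9) to $\xi^{(i)}$ and use $\hat f_i\le\mu_k+\eta$. The gain is at least
$$\varepsilon_i^2+2\varepsilon_i(\mu_k-\hat f_i)-6c-3\ \ge\ u^2-C\eta\sqrt\ell-6c-3\ >\ \beta.$$
Only one break was added, so this again contradicts optimality. Since $\hat K\ge K$ on $\Omega_0$, part (b) follows. ∎

## 4. Extremes of intervals and of adjacent pairs

From now on the noise is Gaussian, and constants may depend on $K$, $c_0$ and $m$. "W.h.p." means with probability tending to one. Put
$$\omega=\lceil e^{(\log\ell)^2}\rceil,\qquad N=\lfloor n/\omega\rfloor.$$
Thus $\omega$ exceeds every fixed power of $\ell$, while $\log\omega=\ell^{o(1)}$.

An interval is *short* if its length is at most $\ell^C$, and *long* if its length is at least $n/\ell^C$. A collection is *heavy* if its total is at least $2\ell-C\log\ell$. By (2), a heavy valley has a short member.

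A *cluster at $t$* is a tuple of at most four disjoint intervals, each with an endpoint within $\ell^C$ of $t$. For given $t$, clusters have $\ell^{O(1)}$ tuples of types. Apply Lemma 1 to each dyadic range of distances. W.h.p., any two mutually disjoint clusters, at $t$ and $t'$, satisfy
$$\text{combined total}\le2\ell+2\log(1+|t-t'|)+C\log\ell. \tag{10}$$
Likewise, for a deterministic set $\mathcal U$ of sites, w.h.p. every cluster at $t$ satisfies
$$\text{total}\le2\log\big(|\mathcal U|\,(1+\operatorname{dist}(t,\mathcal U))\big)+C\log\ell. \tag{11}$$

### 4.1 Three classical facts

Let $M(J)=\max_{I\subset J}Q(I)$ and $\lambda(y)=H\sqrt{y/2\pi}\,e^{-y/2}$.

**(F1)** (Siegmund and Venkatraman [12]; see also [8].) If $y\to\infty$ and $n\lambda(y)\to c\in(0,\infty)$, then $\mathbb P(M((0,n])\le y)\to e^{-c}$.

**(F2)** (Pickands' theorem for the Ornstein–Uhlenbeck process; see [11].) Let $p_h(z)=\mathbb P(\sup_{1\le t\le e^h}B(t)^2/t>z)$. Then $p_h(z)\le Ch(1+\sqrt z)e^{-z/2}$ for $h\ge1$ and $z\ge0$. If $h,z\to\infty$ with $h=O(z)$, then $p_h(z)\sim h\sqrt{z/2\pi}\,e^{-z/2}$.

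**(F3)** (Lévy's modulus of continuity.) $\max_I\{Q(I)-3\log(n/|I|)\}=O_P(1)$.

Note that $n\lambda(a_n+x)\to e^{-x/2}$. Packing independent copies of $J$ into a sample of size $\lceil1/\lambda(y)\rceil$ and using (F1) gives
$$\mathbb P(M(J)>y)\le C|J|\lambda(y)\qquad(y\ge1). \tag{12}$$

**Lemma 3.** In a block of length $\omega$, let $M^\circ$ be the maximum of $Q$ over subintervals of length at most $\sqrt\omega$. Let $\tilde M$ be the same maximum after subtracting the block mean from the noise. Uniformly in $4\log\omega\le z\le3\ell$,
$$\mathbb P(M^\circ>z)\sim\mathbb P(\tilde M>z)\sim\omega\lambda(z).$$

*Proof.* Take any sequence $z\in[3\log\omega,4\ell]$ and a sample of size $n'=\lfloor1/\lambda(z)\rfloor$. Cut it into blocks of length $\omega$, noting that $n'/\omega\to\infty$.

By (2) at sample size $n'$, w.h.p. every interval with $Q>z$ has length at most $z^C\le\sqrt\omega$. By (12), the probability that one of these lies in no complete block is at most $C(n'/\sqrt\omega+\omega)\lambda(z)\to0$. So (F1) gives $\mathbb P(M^\circ\le z)^{\lfloor n'/\omega\rfloor}\to e^{-1}$. This proves the claim for $M^\circ$.

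On $\Omega_0$ we have $|\tilde M-M^\circ|\le C\ell\omega^{-1/4}\to0$. Also $\mathbb P(\Omega_0^c)=o(\omega\lambda(3\ell))$. The claim for $\tilde M$ follows. ∎

### 4.2 Adjacent pairs

Let $T(J)$ be the largest total of two adjacent intervals in $J$. Put $\psi(y)=Hy^3e^{-y/2}/64$, so that $n\psi(b_n+x)\to e^{-x/2}$.

**Proposition 4.** If $y\to\infty$ and $n\psi(y)\to c\in(0,\infty)$, then $\mathbb P(T((0,n])\le y)\to e^{-c}$. Moreover, w.h.p. the longer member $p$ of every pair with total above $y$ satisfies $|p|\ge\omega^4$ and $Q(p)\ge\sqrt\ell$.

*Proof.* We have $y=2\ell+6\log\ell+O(1)$, so $ne^{-y/2}\asymp\ell^{-3}$.

*Step 1: the longer member has length above $2\omega^4$.* Fix the common endpoint of a pair. Consider the maxima of $Q$ over intervals of length at most $2\omega^4$ to its left and to its right. They are independent, and by (F2) each has tail at most $C(\log\omega)(1+\sqrt z)e^{-z/2}$. Their sum therefore exceeds $y$ with probability at most $C(\log\omega)^2y^2e^{-y/2}$. Summing over the $n$ endpoints gives $o(1)$.

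*Step 2: decoupling.* Let $\tilde M_j$ be the variable of Lemma 3 for the block $(j\omega,(j+1)\omega]$. Call $p\subset(0,n]$ *admissible at $j$* if it is a union of consecutive blocks, has endpoint $j\omega$, and has $|p|\ge\omega^4$. Let $D_j$ be the maximum of $Q$ over such $p$, and put $T'=\max_j(\tilde M_j+D_j)$.

Moving the endpoint of an admissible $p$ to meet the small interval shows, by (1), that $T\ge T'-o(1)$ on $\Omega_0$. Conversely, a pair with total above $y$ has a short member. By (11) with $\mathcal U=\omega\mathbb Z\cap[0,n]$, that member lies inside one block. Rounding the other member shows that, w.h.p., $T>y$ implies $T'\ge T-o(1)$. It therefore suffices to treat $T'$.

The $\tilde M_j$ are independent of each other and of the block sums, which determine the $D_j$. By (2), w.h.p. all $D_j\le y':=y-4\log\omega$. On that event Lemma 3 gives
$$\mathbb P(T'\le y\mid\text{block sums})=\exp\{-(1+o(1))\Sigma\},\qquad \Sigma=\omega\sum_j\lambda(y-D_j).$$

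*Step 3: $\Sigma\to c$ in probability.* For $0\le z\le y'$ put
$$\kappa(z)=-\lambda'(y-z)=(\tfrac12+o(1))\lambda(y-z).$$
Then $\lambda(y-D_j)=\lambda(y)+\int_0^{y'}\kappa(z)\mathbf 1\{D_j>z\}\,dz$, and $n\lambda(y)\to0$.

Let $A_j^\pm(z)$ be the event that some $p$ admissible at $j$ has $Q(p)>z$ and $|p|\le\omega^{\pm1}e^{(y-z)/2}$. Put
$$\Sigma^\pm=\omega\sum_j\int_0^{y'}\kappa(z)\mathbf 1_{A_j^\pm(z)}\,dz.$$
By (2), $Q(p)>z$ forces $|p|\le\omega e^{(y-z)/2}$. Hence $\Sigma^-\le\Sigma\le\Sigma^++o(1)$ w.h.p.

By (F2), $\mathbb P(A_j^\pm(z))\le\mathbb P(D_j>z)\le Cy^{3/2}e^{-z/2}$. We also have
$$\mathbb P(A_j^\pm(z))\sim(y-z)\sqrt{z/2\pi}\,e^{-z/2},$$
uniformly for $z/y$ in compact subsets of $(0,1)$ and $n/\ell\le j\omega\le n-n/\ell$.

To see this, apply (F2) in the two independent directions, each with $h\sim(y-z)/2$. Restricting lengths to multiples of $\omega$ changes the Brownian supremum by $o(1)$. This is because all Brownian increments over spans at most $\omega$ are $O(\sqrt{\ell\omega})$ outside an event of probability $O(n^{-3})$.

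Since $\int_0^1(1-s)^{3/2}s^{1/2}ds=\pi/16$, we obtain
$$\mathbb E\Sigma^\pm\sim\frac{nHe^{-y/2}}{4\pi}\int_0^y(y-z)^{3/2}z^{1/2}\,dz=n\psi(y)\to c.$$

Each nonempty event $A_j^-(z)$ is independent of all but $Ce^{(y-z)/2}/\omega^2$ of the others. Therefore
$$\operatorname{Var}\Big(\omega\kappa(z)\sum_j\mathbf 1_{A_j^-(z)}\Big)\le C\omega^2ye^{-(y-z)}\cdot\frac n\omega\cdot\frac{e^{(y-z)/2}}{\omega^2}\cdot y^{3/2}e^{-z/2}\le\frac C\omega.$$
Minkowski's inequality gives $\operatorname{Var}\Sigma^-\le Cy^2/\omega\to0$. Since $\Sigma^+\ge\Sigma^-$ and $\mathbb E(\Sigma^+-\Sigma^-)\to0$, we conclude that $\Sigma\to c$.

*Step 4: $Q(p)\ge\sqrt\ell$.* A pair with total above $y$ and $Q(p)<\sqrt\ell$ yields a $j$ with $\tilde M_j+\min(D_j,2\sqrt\ell)>y-1$. By Lemma 3 and a union bound, this has probability at most
$$Cn\lambda(y)+Cn\int_0^{2\sqrt\ell}\kappa(z)\,y^{3/2}e^{-z/2}\,dz=O(\ell^{-1/2}).\qquad∎$$

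The packing argument used for (12) now gives
$$\mathbb P(T(J)>y)\le C|J|\psi(y)\qquad(y\ge1). \tag{13}$$

### 4.3 Several extremes and the gaps between them

For a multiple $u$ of $N$ with $J_u=(u-N,u+N]\subset(0,n]$, put
$$X_u=\max\{M(J_u)-a_n,\ T(J_u)-b_n\}.$$
By (12) and (13), $\mathbb P(X_u>x)\le C\omega^{-1}e^{-x/2}$ for all $x\le\ell$.

**Lemma 5.** Fix deterministic $0\le s<t\le n$. There is a nonnegative $\zeta=O_P(1)$ such that $\max_uX_u\le\zeta$ and
$$0.9\sum_{i=1}^qX_{u_i}+\sum_{i=0}^qQ(P_i)\le q\zeta,\qquad P_i=(u_i+N,\,u_{i+1}-N].$$
This holds simultaneously for all $q\ge1$ and all $s=u_0<u_1<\dots<u_{q+1}=t$ with gaps at least $4N$ and $u_1,\dots,u_q\in N\mathbb Z$.

*Proof.* Let $\Omega_c$ be the event that all $X_u\le c$ and all $Q(I)\le3\log(n/|I|)+c$. By the tail bound and (F3), its probability is close to one for large $c$, uniformly in large $n$.

Denote the left side of the claimed inequality by $V$. On $\Omega_c$,
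$$e^{0.6V}\le\prod_{i=1}^qe^{0.54X_{u_i}}\mathbf 1\{X_{u_i}\le c\}\ \prod_{i=0}^qe^{0.45Q(P_i)+0.15c}\,(n/|P_i|)^{0.45}.$$
The factors are independent. Since $0.54>\frac12$, each factor in the first product has mean at most $C_c/\omega$. Since $0.45<\frac12$, $\mathbb Ee^{0.45Q(P_i)}$ is a finite constant.

Next,
$$\sum_{u_1,\dots,u_q}\omega^{-q}\prod_{i=0}^q(n/|P_i|)^{0.45}\le C^q.$$
To see this, sum over $u_q$ by Cauchy–Schwarz, using $\omega^{-1}\sum_{h\le2\omega}(\omega/h)^{0.9}\le C$. Then sum over $u_{q-1},\dots,u_1$ in turn.

By Markov's inequality, the probability that $\Omega_c$ holds and some $V$ exceeds $qx$ is at most $\sum_{q\ge1}(C_ce^{-0.6x})^q$. This tends to zero as $x\to\infty$. ∎

## 5. Proof of Theorem 2

We use Section 3.1 with $\mathcal E=c_0\ell^3$, so the error term in (6) is $O(1)$. Put
$$\mathcal T=\{\tau_0,\dots,\tau_{K+1}\},\qquad W^*=\max(W,\sqrt n\,\ell^{-1/4}).$$
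Then $\beta^*=2\log W^*+\log\ell$ and $W^*\lambda(\beta^*)\asymp1$.

### 5.1 Sufficiency

Assume $\beta-\beta^*\to\infty$. We work on the high-probability events above.

*Step 1: the shape of a stretch.* Replacing $\hat f$ by $g$ on $r+1$ consecutive segments of one stretch saves $r$ breaks. By (6),
$$\text{their total}\ge r\beta-O(1). \tag{14}$$

Order the segments of the stretch by length, breaking ties by position. A *peak* is a segment larger than each of its neighbours within the stretch.

By (2) and (14), no four consecutive segments form a valley. So exactly one segment lies between successive peaks; call it an *inner spike*. By (3) and (14), a stretch cannot begin with three increasing segments or end with three decreasing ones. So at most one segment precedes the first peak, and at most one follows the last; call these *end spikes*.

An end spike $v$ and its neighbour satisfy
$$\beta\le2\log(|\mathcal Z|/|v|+K+2)+C\log\ell.$$
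Since $e^{\beta/2}\ge W^*$ and $|\mathcal Z|\le3\ell^3W^*$, the spike $v$ is short.

An inner spike and its two neighbours form a valley with total at least $2\beta-O(1)$. So the spike is short, and the three form a heavy cluster. By (2), the existence of an inner spike also forces $\beta\le\ell+C\log\ell$, and hence
$$W\le\sqrt n\,\ell^C. \tag{15}$$

By (11), inner spikes are at distance at least $n/\ell^C$ from $\mathcal T$. Apply (14) with $r=4$ and then (10) to two successive inner spikes and their three peaks. This shows that inner spikes are also at least $n/\ell^C$ apart.

*Step 2: peaks and inner spikes.* Suppose the $k$th stretch has $q$ inner spikes. If $q=0$, its only peak has length at least $c_0n/3$, so its $Q$-value is $O_P(1)$ by (F3).

If $q\ge1$, then by (15) the outer ends of the first and last peaks are within $N$ of $\tau_k$ and $\tau_{k+1}$. Hence all the peaks are long. Apply Lemma 5 on $(\tau_k,\tau_{k+1}]$, taking $u_i$ to be the multiple of $N$ nearest the $i$th inner spike. By (1), each peak's $Q$-value differs from the corresponding $Q(P_i)$ by $o(1)$.

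We have $a_n\le2\beta^*+O(1)$. So in both cases, uniformly in $q$, the peaks and inner spikes have total at most
$$2q\beta^*+(q+1)O_P(1). \tag{16}$$

*Step 3: end spikes.* Put $\phi(t)=4\log(1+\operatorname{dist}(t,\mathcal T)/W^*)$. We claim that, uniformly over short intervals $v$ with an endpoint $t$,
$$Q(v)\le\beta^*+\phi(t)+O_P(1). \tag{17}$$

Suppose $2^i\le1+\operatorname{dist}(t,\mathcal T)/W^*<2^{i+1}$. Then $v$ lies within $2^{i+1}W^*$ of $\mathcal T$, and $\phi(t)\ge4i\log2$. By (12), for $x\ge0$ the probability that some such $v$ has $Q(v)>\beta^*+\phi(t)+x$ is at most $C2^{-i}(1+i+x)e^{-x/2}$. Summing over $i\ge0$ proves (17).

Since $j_k$ equals $2q$ plus the number of end spikes, (16) and (17) bound the total of the $k$th stretch by
$$j_k\beta^*+(j_k+1)O_P(1)+\phi(t_k^+)+\phi(t_{k+1}^-). \tag{18}$$

*Step 4: the likelihood drift pays for $\phi$.* The noise is $c$-tame at every $\tau_k$ for some $c=O_P(1)$. Since $\Delta_k^2\ge1/W^*$,
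$$\|Y-\theta\|^2-\|Y-g\|^2\le O_P(1)-\frac12\sum_{k\text{ clean}}\Delta_k^2|t_k-\tau_k|\le O_P(1)-2\sum_{k\text{ clean}}\phi(t_k),$$
where the sums run over $1\le k\le K$.

For split $k$, the two halves have total at most $C\log\ell$, by (11). Also $\phi(t_k^\pm)\le C\log\ell$. Together these terms are less than $\beta^*$.

Optimality gives $(\hat K-K)\beta\le\|Y-\theta\|^2-\|Y-\hat f\|^2$. Combining this with (5), (6), (18) and the bounds of this step yields
$$(\hat K-K)(\beta-\beta^*)\le(\hat K-K+1)\,O_P(1).$$
Hence $\hat K=K$ w.h.p.

### 5.2 Necessity

Suppose $\beta\le\beta^*+x_0$ along a subsequence, for a constant $x_0$. We show that $\mathbb P(\hat K>K)$ stays bounded away from zero, and that it tends to one if $\beta-\beta^*\to-\infty$. Passing to further subsequences, we may assume that one of the following cases always holds.

*Case $\beta^*=\ell+\frac12\log\ell$.* Let $J$ be the middle third of a true segment. By (F1), $M(J)-2\beta^*$ is tight and exceeds any fixed constant with probability bounded away from zero. By (2), the maximizing interval is short w.h.p.

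If $\hat K=K$, then by (8) isolating that interval gains $M(J)-o(1)$. Optimality forces $M(J)\le2\beta+o(1)$. Both claims follow.

*Case $\beta^*=2\log W+\log\ell$.* Choose $k$ with $\Delta_k^{-2}\asymp W$, and note that $W\ge n^{1/3}$. Cut $(\tau_k,\tau_k+\Delta_k^{-2}]$ into $r\asymp W/\omega$ complete blocks of length $\omega$. Let $M_j^\circ$ be their maxima as in Lemma 3.

Suppose $\hat K=K$ and $\varepsilon$ is $c$-tame at $\tau_k$. Move $\hat\tau_k$ to the left end of the interval attaining $\max_jM_j^\circ$, and add a break at its right end. By (8), (9) and optimality,
$$\max_jM_j^\circ\le\beta+6c+3+o(1). \tag{19}$$
Lemma 3 gives $\max_jM_j^\circ\ge\beta^*-O_P(1)$. Since $\varepsilon$ is $O_P(1)$-tame, this settles the case $\beta-\beta^*\to-\infty$.

For the other claim, put $y=\beta^*+x_0+6c+10$ and $p=\mathbb P(M_j^\circ>y)$. Fix $c\ge6$ large enough that $rp\le1$. By Lemma 3, $rp$ stays bounded away from zero. Some $M_j^\circ$ exceeds $y$ with probability at least $rp/2$.

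Consider the event that some $M_j^\circ$ exceeds $y$ while the noise with block $j$ set to zero is not $c$-tame. By independence, its probability is at most $4e^{-c/2}rp\le rp/4$.

On $\Omega_0$, restoring one block changes partial sums by at most $\sqrt{10\ell\omega}=o(1/|\Delta_k|)$. So with probability at least $rp/4-o(1)$, some $M_j^\circ$ exceeds $y$ and $\varepsilon$ is $(c+1)$-tame. This contradicts (19) with $c+1$ in place of $c$, unless $\hat K>K$. ∎

## 6. Proof of Theorem 3

Let $m\in\{2k,2k+1\}$, and let $\Lambda_n$ be the centred statistic. Note that $\mathrm{LR}_m+Q((0,n])$ is the largest total of a partition of $(0,n]$ into $m+1$ intervals.

*Step 1: the Poisson limits.* For $1\le j\le\omega$ let $F_j=((j-1)N,jN]$, and put
$$U_j=M(F_j)-a_n,\qquad U_j'=T(F_j)-b_n.$$

Fix $x$. An interval with $Q>a_n+x$ is short. A pair with total above $b_n+x$ has a short member, and by Proposition 4 and (2) its length is at most $n\ell^Ce^{-\sqrt\ell/2}$. By (11), these short intervals are at distance at least $N/\ell^C$ from $N\mathbb Z$.

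So w.h.p. each such interval or pair lies in a single $F_j$. The blocks are independent, and (F1) and Proposition 4 give
$$\mathbb P(U_1>x)\sim\mathbb P(U_1'>x)\sim e^{-x/2}/\omega.$$

Next, w.h.p. no block contains both such an interval $v$ and such a pair. If they were disjoint, they would violate (10). Otherwise $v$ meets the longer member $p$ of the pair or lies within $\ell^C$ of it. Then $v$ and the components of $p\setminus v$ form a cluster. Since $v$ is heavy, (11) with $\mathcal U=\{0\}$ shows that those components have total at most $C\log\ell$. By Cauchy–Schwarz and $|p|\ge\omega^4$, this gives $Q(p)\le C\log\ell$, contradicting Proposition 4.

It follows that $\mathbb P(U_1>x,\,U_1'>x)=o(1/\omega)$.

Let $G$ be a bounded function of $(U_1,U_1')$ that equals $1$ when both are at most $x$. By Hölder's inequality,
$$\mathbb E\big|(e^{iuS(F_1)/\sqrt n}-1)(G-1)\big|=O(\omega^{-1/2}\omega^{-3/4}).$$
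Therefore
$$\mathbb E\big[e^{iuS(F_1)/\sqrt n}G\big]=1-\frac{u^2}{2\omega}+\mathbb E(G-1)+o(1/\omega).$$
Multiply over blocks, letting $u$ and $G$ be step functions of $j/\omega$. This shows that
$$\sum_j\delta_{(j/\omega,U_j)},\qquad\sum_j\delta_{(j/\omega,U_j')},\qquad t\mapsto n^{-1/2}S((0,\lfloor nt\rfloor])$$
converge jointly to the independent triple $(\Pi,\Pi',B)$.

*Step 2: lower bound.* Let $\Lambda^{(c)}$ be the supremum in the theorem restricted to points with $x_i>-c$, where $\sup\emptyset=-\infty$. Let $\Lambda_n^{(c)}$ be the same functional of the three processes above. Then $\Lambda_n^{(c)}\Rightarrow\Lambda^{(c)}$, and $\Lambda^{(c)}\uparrow\Lambda$ as $c\to\infty$.

The limiting points have distinct positions in $(0,1)$. Place breaks at the endpoints of the corresponding intervals and pair. By (1),
$$\Lambda_n\ge\Lambda_n^{(c)}-o_P(1). \tag{20}$$
In particular, $\Lambda_n$ is bounded below in probability.

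*Step 3: the optimal partition.* Let $I_0,\dots,I_m$ be optimal. By (11), $Q(I_0)$ and $Q(I_m)$ are at most $C\log\ell$. By (2) and (20), each of the pairs $(I_1,I_2),\dots,(I_{2k-1},I_{2k})$ must then be heavy.

Let $v_i$ be the short member of the $i$th pair. By (10) and (11), the $k+1$ gaps left by $v_1,\dots,v_k$ in $(0,n]$ are long.

If $m=2k$, each gap is a single segment. If $m=2k+1$, exactly one gap consists of two segments. Let $p$ be the shorter of the two. The other is long.

*Step 4: for odd $m$, w.h.p. $|p|\le N/4$ and $p$ adjoins some $v_i$.* Since $b_n-a_n=5\log\ell+O(1)$, Step 2 gives
$$\mathrm{LR}_m\ge ka_n+5\log\ell-O_P(1). \tag{21}$$

Suppose first that $|p|\le N/4$ and $p$ has endpoint $0$ or $n$. By (F2), $Q(p)\le3\log\ell$ w.h.p. Lemma 5 and (1) bound the remaining total by $ka_n+O_P(1)$. This contradicts (21).

Suppose next that $|p|>N/4$. By (2), the $k+2$ segments other than the $v_i$ have $Q\le C\log\omega$. Since each $v_i$ belongs to a heavy pair, $Q(v_i)\ge a_n-C\log\omega$.

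Enclose each $v_i$ in a window of length $2\omega$ centred at a multiple of $\omega$. The maximum $M_i$ of $Q$ in that window satisfies $|M_i-a_n|\le C\log\omega$. Remove the windows from the other segments. Round the length of $p$ to a geometric grid with ratio $1+\ell^{-2}$, by moving the break inside its gap. By (1), each of the $k+2$ values of $Q$ changes by $O(1)$.

There are at most $C(n/\omega)^k\ell^2\log\omega$ resulting configurations. In each, the $M_i$ and the $k+2$ values of $Q$ are independent. By (12) and the $\chi_1^2$ density,
$$\mathbb E\big[e^{(M_i-a_n)/2};\,|M_i-a_n|\le C\log\omega\big]\le\frac{C\omega\log\omega}n,\qquad \mathbb E\big[e^{Q/2};\,Q\le C\log\omega\big]\le C\log\omega.$$
The sum of the products of these expectations over all configurations is at most $\ell^{2+o(1)}$. By Markov's inequality, w.h.p. every configuration obeying these restrictions has total at most $ka_n+4.5\log\ell$. This also contradicts (21).

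*Step 5: upper bound.* Put $x_i=Q(v_i)-a_n$. For odd $m$, use instead $x_i=Q(v_i)+Q(p)-b_n$ for the $v_i$ that adjoins $p$. Let $u_i$ be the multiple of $N$ nearest $v_i$, so that $x_i\le X_{u_i}\le\zeta$. By (1) and Lemma 5 on $(0,n]$,
$$\Lambda_n=\sum_{i=1}^kx_i+\sum_{i=0}^kQ(P_i)-Q((0,n])+o_P(1)\le0.1\sum_{i=1}^kx_i+k\zeta+o_P(1).$$
Together with Step 2, this shows that $\Lambda_n$ and all the $x_i$ are tight.

On the event $\min_ix_i>-c$, Steps 1 and 3 place the $k$ intervals or pairs in distinct blocks $F_j$, w.h.p. The corresponding $U_j$ or $U_j'$ is at least $x_i$. By (1), $\Lambda_n\le\Lambda_n^{(c)}+o_P(1)$ on this event.

Combine this with (20), and let $n\to\infty$ and then $c\to\infty$. We obtain $\Lambda_n\Rightarrow\Lambda$, and tightness gives $\Lambda<\infty$ almost surely. The formula for $k=1$ is the Poisson void probability conditional on $B$. ∎

## 7. Scope

The noise variance is taken as known, and only Theorem 1(a) is proved beyond Gaussian noise. The competing configurations differ by terms of order $\log\log n$, so the limits may be approached slowly. The results therefore do not contradict the overfitting reported below $2\log n$ at moderate sample sizes. They show that this overfitting disappears asymptotically for fixed jumps once $\beta-\log n-\frac12\log\log n\to\infty$. They also show that the constant $2$ cannot be lowered uniformly over shrinking jumps.
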